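\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=30truemm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{An elementary proof of the growth bound for Sobolev norms of the cubic NLS on $\R\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Takaoka's bound $\|u(t)\|_{H^s}\lesssim\langle t\rangle^{(s-1)/2+}$, for all real $s>1$, for the cubic defocusing nonlinear Schr\"odinger equation on $\R\times\T$.
The proof consists of one integration by parts in time and one time independent inequality, which follows from Cauchy--Schwarz.
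It needs no Strichartz estimate, no Bourgain space and no correction term in the energy.
It also replaces the $\varepsilon$-loss by a power of a logarithm.
\end{abstract}

{\it $2020$ Mathematics Subject Classification Numbers.} 35Q55, 42B37.

\section{Introduction}\label{sec:intro}

This note concerns the Cauchy problem
\begin{equation}\label{eq:NLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^2u,\\
u(0)=u_0\in H^s(\R\times\T),
\end{cases}
\end{equation}
where $\T=\R/2\pi\Z$ and $s>1$.
A solution is a continuous $H^s$-valued function of time which satisfies
\begin{equation}\label{eq:Duhamel}
u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-t')\Delta}(|u|^2u)(t')\,dt'.
\end{equation}
The mass $\int|u|^2$ and the energy $\int(\frac12|\nabla u|^2+\frac14|u|^4)$ of a solution are constant in time, so that
\begin{equation}\label{eq:H1}
\sup_t\|u(t)\|_{H^1}\le C(\|u_0\|_{H^1}).
\end{equation}
These two laws do not control the $H^s$ norm, and the question is how fast it can grow.

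On $\R^2$, solutions scatter by a theorem of Dodson \cite{Do}.
On $\T^2$, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT2} found solutions whose $H^s$ norm starts arbitrarily small and becomes arbitrarily large.
Polynomial upper bounds go back to Bourgain \cite{Bo} and Staffilani \cite{St}.
Later approaches include the upside-down I-method, as developed by Sohinger \cite{So}, and the modified energies of Planchon, Tzvetkov and Visciglia \cite{PTV}.

On $\R\times\T$, Takaoka and Tzvetkov \cite{TT} proved a local in time $L^4$ Strichartz estimate without loss of derivatives.
Deng and Yang \cite{DY} bounded the $H^s$ norm by $\langle t\rangle^{2(s-1)+}$, and Takaoka \cite{Ta} lowered the exponent to $\frac{s-1}2+$.
His argument is the only proof of this bound that we know.
It combines several bilinear Strichartz estimates, a local theory for the I-system in $X^{s,b}$ spaces, a normal form correction of the energy with an angular cutoff, and a case analysis of quartic and sextic remainders.
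The same scheme is used below the energy space in \cite{CSYZZ}.
We prove Takaoka's theorem, in a slightly sharper form, without these tools.

\begin{theorem}\label{thm:main}
Let $s>1$.
Every global solution of \eqref{eq:NLS} satisfies
\[
\|u(t)\|_{H^s}\le C\left(\langle t\rangle\log^7(2+|t|)\right)^{\frac{s-1}2},\qquad t\in\R,
\]
where $C$ depends only on $s$ and $\|u_0\|_{H^s}$.
In particular, $\|u(t)\|_{H^s}\le C_\varepsilon\langle t\rangle^{\frac{s-1}2+\varepsilon}$ for every $\varepsilon>0$, with $C_\varepsilon=C(\varepsilon,s,\|u_0\|_{H^s})$.
\end{theorem}

\begin{remark}
Apart from \eqref{eq:H1} and textbook Fourier analysis, nothing is used without proof.
The sign of the nonlinearity matters only for \eqref{eq:H1}, so the theorem also holds for focusing solutions that stay bounded in $H^1$, with $C$ depending on that bound too.
\end{remark}

As in \cite{Ta}, the goal is a relative increment of size $N^{-2+}$ per unit time for an energy that depends on a frequency threshold $N$.
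Three observations shorten the proof.
First, we use the weight $(|\zeta|^2-N^2)_+^s$, which vanishes at low frequencies.
Then no potential energy is needed, and the multiplier is estimated by the mean value theorem.
Second, we integrate by parts in time on each unit interval and take absolute values.
The boundary terms are already of the admissible size, so the energy needs no correction, and all terms are dominated by one positive quadrilinear form.
Third, this form is bounded by averaging over unit horizontal shifts of the frequencies and then freezing the smallest frequency.

Several ingredients are borrowed.
The threshold $N$ comes from the upside-down I-method \cite{So,Ta}.
The decomposition into orthogonal sectors in Lemma \ref{lem:angular} follows the idea of \cite{CKSTT1}, which Takaoka adapted to $\R\times\T$; see \cite{BHHT} for related trilinear estimates.
Lemma \ref{lem:average} is a local form of the one dimensional bilinear estimate of \cite{OT}, and Lemma \ref{lem:BG} is the Brezis--Gallou\"et inequality \cite{BG}.
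Integration by parts in the interaction representation is a standard device, see for instance \cite{BIT}.
Measuring the variation in time of each Fourier coefficient separately is reminiscent of the spaces $Y^s$ of \cite{HTT}.

Section \ref{sec:notation} fixes the notation.
The quadrilinear inequality is proved in Section \ref{sec:angular} and applied to the truncated energy in Section \ref{sec:energy}.
Section \ref{sec:proof} contains the increment estimate and the proof of Theorem \ref{thm:main}.

\section{Notation}\label{sec:notation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending at most on $s$.
In Section \ref{sec:proof}, $C$ may also depend on $\|u_0\|_{H^s}$.
As usual, $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$ and $a_+=\max\{a,0\}$.

Frequencies belong to $\Gamma=\R\times\Z\subset\R^2$, which carries the product of Lebesgue measure and counting measure.
We set
\[
\widehat f(\zeta)=\frac1{2\pi}\int_{\R\times\T}e^{-iz\cdot\zeta}f(z)\,dz,\qquad
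\|g\|_{L^2_\sigma}=\|\langle\zeta\rangle^\sigma g\|_{L^2(\Gamma)},\qquad
\|f\|_{H^\sigma}=\|\widehat f\|_{L^2_\sigma}.
\]
Any disc of radius $r\ge1$ meets $\Gamma$ in a set of measure $O(r^2)$.
Summing over dyadic annuli gives, for $R\ge2$,
\begin{equation}\label{eq:log}
\sup_{X\in\R^2}\int_{|\zeta|\le R}\frac{d\zeta}{\langle\zeta-X\rangle^2}\lesssim\log R,
\qquad
\int_{|\zeta|>R}\frac{d\zeta}{\langle\zeta\rangle^{2s}}\lesssim R^{2-2s}.
\end{equation}
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:L1}
\int_{|\zeta|\le R}|g|\lesssim(\log R)^{1/2}\|g\|_{L^2_1},
\qquad
\int_{|\zeta|>R}|g|\lesssim R^{1-s}\|g\|_{L^2_s}.
\end{equation}

The symbol $\int_*$ denotes integration over $(\zeta,p,q)\in\Gamma^3$.
Under this sign,
\[
\zeta_1=\zeta,\qquad\zeta_2=\zeta+p,\qquad\zeta_3=\zeta+p+q,\qquad\zeta_4=\zeta+q
\]
are the consecutive vertices of a parallelogram.
They satisfy
\begin{equation}\label{eq:phase}
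\zeta_1-\zeta_2+\zeta_3-\zeta_4=0,\qquad
|\zeta_1|^2-|\zeta_2|^2+|\zeta_3|^2-|\zeta_4|^2=2p\cdot q.
\end{equation}
Any three vertices may be taken as the variables of integration.
Thus $\int_*$ is invariant under cyclic shifts of the vertices and under the exchange of $\zeta_2$ and $\zeta_4$, and so is $|p\cdot q|$.
Young's inequality states that, for $g_j\ge0$ and $\{j,k,l,m\}=\{1,2,3,4\}$,
\begin{equation}\label{eq:Young}
\int_*g_1(\zeta_1)g_2(\zeta_2)g_3(\zeta_3)g_4(\zeta_4)\le\|g_j\|_{L^2}\|g_k\|_{L^2}\|g_l\|_{L^1}\|g_m\|_{L^1}.
\end{equation}

\section{An angular quadrilinear estimate}\label{sec:angular}

For $p,q\in\Gamma$, put
\[
\mu(p,q)=1+\min\{|p|,|q|\},\qquad K(p,q)=\frac{\mu(p,q)}{\mu(p,q)+|p\cdot q|}.
\]
We first bound the trilinear form with kernel $K$.

\begin{lemma}\label{lem:angular}
For $R\ge2$ and nonnegative $a,b,c\in L^2(\Gamma)$,
\[
\iint_{|p|,|q|\le R}K(p,q)a(p)b(q)c(p+q)\,dp\,dq\lesssim(\log R)^{3/2}\|a\|_{L^2}\|b\|_{L^2}\|c\|_{L^2}.
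\]
\end{lemma}

\begin{proof}
Since $K\le1$ and the unit disc has finite measure, the region where $|p|\le1$ or $|q|\le1$ is handled by Young's inequality.
Suppose that $|p|,|q|>1$.
Let $\delta\in[0,\pi/2]$ be the angle between the lines $\R p$ and $q^\perp$, so that $|p\cdot q|=|p||q|\sin\delta$.
Sort the pairs $(p,q)$ into $O(\log R)$ classes according to the number $\theta\in\{\pi,\pi/2,\pi/4,\dots\}$ for which $\theta/2<\delta+1/R\le\theta$.
As $|p|+|q|\le2R$, in such a class we have
\begin{equation}\label{eq:Ktheta}
K(p,q)\lesssim\frac1{1+\delta(|p|+|q|)}\lesssim\frac1{1+\theta(|p|+|q|)}.
\end{equation}

Fix $\theta$.
Divide the set $\R/\pi\Z$ of directions of lines into arcs of length $\theta$, and let the unit vector $\nu_j$ represent the midpoint of the $j$-th arc.
Let $S_j$ be the set of $p$ whose direction lies in that arc.
Let $S_j'$ be the set of $q$ for which $q^\perp$ makes an angle at most $2\theta$ with $\R\nu_j$.
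The sets $S_j$ are disjoint, each $q$ lies in at most five of the $S_j'$, and the sets $S_j\times S_j'$ cover the class.

Let $(p,q)\in S_j\times S_j'$ belong to the class, and put $r=p+q$.
Then
\[
|p-(r\cdot\nu_j)\nu_j|=|(p\cdot\nu_j^\perp)\nu_j^\perp-(q\cdot\nu_j)\nu_j|\le2\theta(|p|+|q|),
\]
so $K(p,q)\lesssim\langle p-(r\cdot\nu_j)\nu_j\rangle^{-1}$ by \eqref{eq:Ktheta}.
By the Cauchy--Schwarz inequality and \eqref{eq:log}, these pairs contribute at most a constant times
\begin{align*}
&\|a\|_{L^2(S_j)}\|b\|_{L^2(S_j')}
\left(\int c(r)^2\int_{|p|\le R}\frac{dp}{\langle p-(r\cdot\nu_j)\nu_j\rangle^2}\,dr\right)^{1/2}\\
&\qquad\lesssim(\log R)^{1/2}\|a\|_{L^2(S_j)}\|b\|_{L^2(S_j')}\|c\|_{L^2}.
\end{align*}
Sum over $j$ by Cauchy--Schwarz, and then sum over $\theta$.
\end{proof}

The next lemma is the only place where we use that one frequency variable is continuous.
Let $e=(1,0)$.

\begin{lemma}\label{lem:average}
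Let $R\ge2$ and let $p,q\in\Gamma$ satisfy $|p|,|q|\le R$.
For nonnegative $h_1,\dots,h_4\in L^2(\R)$,
\begin{align*}
&\int_0^1\!\!\int_0^1\!\!\int_\R
\frac{h_1(\gamma)h_2(\gamma+\alpha)h_3(\gamma+\alpha+\beta)h_4(\gamma+\beta)}{1+|(p+\alpha e)\cdot(q+\beta e)|}\,d\gamma\,d\alpha\,d\beta\\
&\qquad\lesssim\frac{\log R}{\mu(p,q)+|p\cdot q|}\prod_{j=1}^4\|h_j\|_{L^2}.
\end{align*}
\end{lemma}

\begin{proof}
Write $p=(p_1,p_2)$ and $q=(q_1,q_2)$.
By symmetry, assume $|p_1|\ge|q_1|$.
Put $\lambda=1+|p_1|+|q_1|$ and $\Phi=(p+\alpha e)\cdot(q+\beta e)$, so that $|\Phi-p\cdot q|\le\lambda$.
We claim that
\begin{equation}\label{eq:beta}
\sup_{0\le\alpha\le1}\int_0^1\frac{d\beta}{1+|\Phi|}\lesssim\frac{\log R}{\lambda+|p\cdot q|}\lesssim\frac{\log R}{\mu(p,q)+|p\cdot q|}.
\end{equation}

If $|p\cdot q|\ge2\lambda$, the first inequality holds because $|\Phi|\ge|p\cdot q|/2$.
Suppose that $|p\cdot q|<2\lambda$.
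The inequality is trivial for $\lambda\le5$.
For $\lambda>5$ we have $|\partial_\beta\Phi|=|p_1+\alpha|\ge\lambda/5$ and $|\Phi|\le3\lambda$, so the integral is at most $10\lambda^{-1}\log(1+3\lambda)\lesssim\lambda^{-1}\log R$, as required.

For the second inequality, note that
\[
|p||q|\le|p\cdot q|+|p_1q_2-p_2q_1|\le|p\cdot q|+(|p_1|+|q_1|)\max\{|p|,|q|\}.
\]
If $\max\{|p|,|q|\}\ge1$, dividing by this maximum gives $\mu\le\lambda+|p\cdot q|$.
Otherwise $\mu\le2$.
This proves \eqref{eq:beta}.

Now let $H_{jk}(\alpha)=\|h_j\,h_k(\cdot+\alpha)\|_{L^2(\R)}$, so that $\|H_{jk}\|_{L^2(\R)}=\|h_j\|_{L^2}\|h_k\|_{L^2}$.
By Cauchy--Schwarz, the $\gamma$-integral of the numerator is at most $H_{12}(\alpha)H_{43}(\alpha)$, which does not depend on $\beta$.
Integrate in $\beta$ using \eqref{eq:beta}, and apply Cauchy--Schwarz in $\alpha$.
\end{proof}

Together, the two lemmas give the main inequality.

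\begin{proposition}\label{prop:quad}
Let $R\ge2$, and let $g_1,\dots,g_4\in L^2(\Gamma)$ be nonnegative and supported in $\{|\zeta|\le R\}$.
Then
\[
\int_*\frac{\min\{|p|,|q|\}}{1+|p\cdot q|}\prod_{j=1}^4g_j(\zeta_j)
\lesssim(\log R)^3\|g_1\|_{L^2_1}\prod_{j=2}^4\|g_j\|_{L^2}.
\]
\end{proposition}

\begin{proof}
The left-hand side does not change if we substitute $(\zeta+\gamma e,p+\alpha e,q+\beta e)$ for $(\zeta,p,q)$ in the integrand.
Average over $(\alpha,\beta,\gamma)\in[0,1]^3$.
After the substitution, the numerator is at most $\mu(p,q)$, and the integrand vanishes unless $|p|,|q|\le3R$.
Put
\[
G_j(\zeta)=\left(\int_0^3g_j(\zeta+\gamma e)^2\,d\gamma\right)^{1/2}.
\]
For fixed $(\zeta,p,q)$, apply Lemma \ref{lem:average} to $h_j(\gamma)=1_{[0,3]}(\gamma)g_j(\zeta_j+\gamma e)$, whose $L^2$ norm is $G_j(\zeta_j)$.
This bounds the left-hand side by a constant times
\[
\log R\int G_1(\zeta)\iint_{|p|,|q|\le3R}K(p,q)G_2(\zeta+p)G_4(\zeta+q)G_3(\zeta+p+q)\,dp\,dq\,d\zeta.
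\]
By Lemma \ref{lem:angular}, applied for each $\zeta$, this is $\lesssim(\log R)^{5/2}\|G_1\|_{L^1}\prod_{j=2}^4\|G_j\|_{L^2}$.
Fubini's theorem gives $\|G_j\|_{L^2_\sigma}\lesssim\|g_j\|_{L^2_\sigma}$ for $\sigma=0,1$.
Finally, $G_1$ is supported in $\{|\zeta|\le R+3\}$, so $\|G_1\|_{L^1}\lesssim(\log R)^{1/2}\|g_1\|_{L^2_1}$ by \eqref{eq:L1}.
\end{proof}

\section{The truncated energy}\label{sec:energy}

For $N\ge2$, define
\[
w(\zeta)=(|\zeta|^2-N^2)_+^s,\qquad E_N[f]=\int w(\zeta)|\widehat f(\zeta)|^2\,d\zeta.
\]
Treating $|\zeta|\le2N$ and $|\zeta|>2N$ separately, we find
\begin{equation}\label{eq:compare}
E_N[f]\le\|f\|_{H^s}^2\lesssim E_N[f]+N^{2s-2}\|f\|_{H^1}^2.
\end{equation}
The time derivative of $E_N$ will involve the multiplier
\[
\Lambda=w(\zeta_1)-w(\zeta_2)+w(\zeta_3)-w(\zeta_4).
\]

\begin{lemma}\label{lem:Lambda}
For every nonnegative $V\in L^2_s$,
\[
\int_*\frac{|\Lambda|}{1+|p\cdot q|}\prod_{j=1}^4V(\zeta_j)\lesssim\frac{(\log N)^3}{N^2}\|V\|_{L^2_1}^2\|V\|_{L^2_s}^2.
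\]
\end{lemma}

\begin{proof}
We have $\Lambda=0$ when all $|\zeta_j|\le N$.
It therefore suffices to show that, for $R=2N,4N,8N,\dots$, the region $R/2<\max_j|\zeta_j|\le R$ contributes
\begin{equation}\label{eq:dyadic}
\lesssim R^{-2}(\log R)^3\|V\|_{L^2_1}^2\|V\|_{L^2_s}^2.
\end{equation}
By \eqref{eq:phase}, the two largest of the $|\zeta_j|$ are at least $R/6$ in this region.
Set
\[
V_R=1_{\{|\zeta|\le R\}}V,\qquad W_R=1_{\{R/6\le|\zeta|\le R\}}V,
\]
and note that $\|W_R\|_{L^2}\lesssim R^{-s}\|V\|_{L^2_s}$.

The integrand and the region are invariant under the symmetries listed in Section \ref{sec:notation}.
So we may assume that $|\zeta_1|=\min_j|\zeta_j|$ and $|\zeta_2|\le|\zeta_4|$.
Put $\rho=|\zeta_2|^2-|\zeta_1|^2\ge0$.
By \eqref{eq:phase},
\begin{equation}\label{eq:rho}
|\zeta_3|^2-|\zeta_4|^2=\rho+2p\cdot q.
\end{equation}
The function $a\mapsto(a-N^2)_+^s$ has derivative between $0$ and $sR^{2s-2}$ on $[0,R^2]$.
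Consequently
\[
|\Lambda|\le|w(\zeta_2)-w(\zeta_1)|+|w(\zeta_3)-w(\zeta_4)|\lesssim R^{2s-2}(\rho+|p\cdot q|).
\]

\emph{Case 1: $\rho\le2|p\cdot q|$.}
Here $|\Lambda|/(1+|p\cdot q|)\lesssim R^{2s-2}$.
Apply \eqref{eq:Young} with the two largest frequencies in $L^2$.
The contribution is $\lesssim R^{2s-2}\|W_R\|_{L^2}^2\|V_R\|_{L^1}^2$, which satisfies \eqref{eq:dyadic} by \eqref{eq:L1}.

\emph{Case 2: $\rho>2|p\cdot q|$.}
Now \eqref{eq:rho} gives $|\zeta_3|>|\zeta_4|$, so $\zeta_3$ and $\zeta_4$ are the two largest frequencies.
Moreover, $|\zeta_2|-|\zeta_1|\le|p|$ and $|\zeta_2|-|\zeta_1|\le|\zeta_4|-|\zeta_1|\le|q|$.
Hence
\[
|\Lambda|\lesssim R^{2s-2}\rho\le2R^{2s-2}|\zeta_2|\min\{|p|,|q|\}.
\]
Proposition \ref{prop:quad} with $g_1=V_R$, $g_2=|\zeta|V_R$ and $g_3=g_4=W_R$ shows that the contribution is $\lesssim R^{2s-2}(\log R)^3\|V\|_{L^2_1}^2\|W_R\|_{L^2}^2$.
This also satisfies \eqref{eq:dyadic}.
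\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The following estimate takes the place of a local theory.

\begin{lemma}\label{lem:BG}
If $A\ge2$ and $\|f\|_{H^s}\le A$, then for $\sigma\in\{1,s\}$,
\[
\||f|^2f\|_{H^\sigma}\lesssim(1+\|f\|_{H^1}^2)(\log A)\|f\|_{H^\sigma}.
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:cubic}
\widehat{|f|^2f}(\zeta_1)=\frac1{4\pi^2}\iint\widehat f(\zeta_2)\overline{\widehat f(\zeta_3)}\widehat f(\zeta_4)\,dp\,dq
\end{equation}
and $\langle\zeta_1\rangle^\sigma\lesssim\sum_{j=2}^4\langle\zeta_j\rangle^\sigma$.
Young's inequality gives $\||f|^2f\|_{H^\sigma}\lesssim\|\widehat f\|_{L^1}^2\|f\|_{H^\sigma}$.
Taking $R=2A^{1/(s-1)}$ in \eqref{eq:L1}, we get $\|\widehat f\|_{L^1}\lesssim(\log A)^{1/2}\|f\|_{H^1}+1$.
\end{proof}

Fix a global solution $u$ of \eqref{eq:NLS} and a time $T\ge2$, and let
\[
A=2+\sup_{0\le t\le T}\|u(t)\|_{H^s}.
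\]
This number is finite because $u$ is continuous in $H^s$.
The implicit constants below do not depend on $T$, $A$ or $N$.

\begin{proposition}\label{prop:increment}
Let $N\ge2$, and let $J=[t_0,t_1]\subset[0,T]$ have length at most $1$.
Then
\[
\left|E_N[u(t_1)]-E_N[u(t_0)]\right|\lesssim\frac{(\log N)^3(\log A)^4}{N^2}A^2.
\]
\end{proposition}

\begin{proof}
Put $F=|u|^2u$ and $v(t,\zeta)=e^{it|\zeta|^2}\widehat u(t,\zeta)$.
Since $H^s$ is an algebra, $F$ is continuous in $H^s$.
By \eqref{eq:Duhamel}, $v\in C^1(J;L^2_s)$ and $\partial_tv=-ie^{it|\zeta|^2}\widehat F$.
Therefore, by \eqref{eq:cubic},
\[
\frac d{dt}E_N[u]=2\operatorname{Im}\int w\,\overline{\widehat u}\,\widehat F\,d\zeta
=\frac1{2\pi^2}\operatorname{Im}\int_*w(\zeta_1)\overline{\widehat u(\zeta_1)}\,\widehat u(\zeta_2)\overline{\widehat u(\zeta_3)}\,\widehat u(\zeta_4).
\]
The last integral converges absolutely, with a bound uniform on $J$.
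This follows from $w(\zeta_1)\lesssim\langle\zeta_1\rangle^s\sum_{j=2}^4\langle\zeta_j\rangle^s$, \eqref{eq:Young} and $L^2_s\subset L^1$.
A cyclic shift of the vertices conjugates the product of the four Fourier transforms, so we may replace $w(\zeta_1)$ by $\Lambda/4$.
Using \eqref{eq:phase} and Fubini's theorem, we obtain
\begin{equation}\label{eq:identity}
E_N[u(t_1)]-E_N[u(t_0)]=\frac1{8\pi^2}\operatorname{Im}\int_*\Lambda\int_Je^{2itp\cdot q}\,\Pi(t)\,dt,
\end{equation}
where $\Pi(t)=\overline{v(t,\zeta_1)}\,v(t,\zeta_2)\overline{v(t,\zeta_3)}\,v(t,\zeta_4)$.

Define the time independent function
\[
V(\zeta)=|\widehat u(t_0,\zeta)|+\int_J|\widehat F(t,\zeta)|\,dt.
\]
Minkowski's inequality, Lemma \ref{lem:BG} and \eqref{eq:H1} give
\begin{equation}\label{eq:V}
\|V\|_{L^2_1}\lesssim\log A,\qquad\|V\|_{L^2_s}\lesssim A\log A.
\end{equation}
We take the representative of $v$ given by $v(t,\zeta)=v(t_0,\zeta)-i\int_{t_0}^te^{it'|\zeta|^2}\widehat F(t',\zeta)\,dt'$.
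For almost every $\zeta$, it is absolutely continuous in $t\in J$, and both $\sup_J|v(t,\zeta)|$ and $\int_J|\partial_tv(t,\zeta)|\,dt$ are at most $V(\zeta)$.
By the product rule, for almost every $(\zeta,p,q)$,
\[
\sup_J|\Pi|+\int_J|\Pi'|\,dt\le5\prod_{j=1}^4V(\zeta_j).
\]
Estimate the time integral in \eqref{eq:identity} trivially if $|p\cdot q|\le1$, and integrate by parts once if $|p\cdot q|>1$.
In both cases,
\[
\left|\int_Je^{2itp\cdot q}\,\Pi(t)\,dt\right|\lesssim\frac1{1+|p\cdot q|}\prod_{j=1}^4V(\zeta_j).
\]
Insert this in \eqref{eq:identity}, and apply Lemma \ref{lem:Lambda} and \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\in[0,T]$, divide $[0,t]$ into at most $2T$ intervals of length at most $1$, and add the estimates of Proposition \ref{prop:increment}.
Together with \eqref{eq:compare} and \eqref{eq:H1}, this gives, for every $N\ge2$,
\begin{equation}\label{eq:closing}
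A^2\le C_0N^{2s-2}+C_0\frac{T(\log N)^3(\log A)^4}{N^2}A^2,
\end{equation}
where $C_0$ depends only on $s$ and $\|u_0\|_{H^s}$.

Let $\ell=\log(TA)>1$, and choose $N=DT^{1/2}\ell^{7/2}$ with $D\ge2$.
Then $\log A\le\ell$ and $\log N\le(4+\log D)\ell$.
So the coefficient of $A^2$ on the right of \eqref{eq:closing} is at most $C_0D^{-2}(4+\log D)^3$.
We fix $D$, depending only on $C_0$, so that this is at most $1/2$.
Absorbing the last term of \eqref{eq:closing}, we obtain
\[
A\lesssim N^{s-1}\lesssim(T\ell^7)^{\frac{s-1}2}.
\]
Taking logarithms gives $\ell\lesssim\log T+\log\ell$, and hence $\ell\lesssim\log T$.
We conclude that
\[
\sup_{0\le t\le T}\|u(t)\|_{H^s}\lesssim(T\log^7T)^{\frac{s-1}2}\qquad\text{for all }T\ge2.
\]
This is the theorem for $t\ge0$.
For $t\le0$, apply the same bound to the solution $\overline{u(-t)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIT} A. Babin, A. Ilyin and E. Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. \textbf{64} (2011), 591--648.

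\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity \textbf{22} (2009), 1063--1089.

\bibitem{Bo} J. Bourgain, \emph{On the growth in time of higher Sobolev norms of smooth solutions of Hamiltonian PDE}, Internat. Math. Res. Notices (1996), no. 6, 277--304.

\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{CSYZZ} Q. Chen, Y. Song, K. Yang, R. Zhang and J. Zheng, \emph{Improved global well-posedness for the cubic NLS on two-dimensional waveguide $\R\times\T$}, arXiv:2411.10012.

\bibitem{CKSTT1} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Resonant decompositions and the I-method for the cubic nonlinear Schr\"odinger equation on $\R^2$}, Discrete Contin. Dyn. Syst. \textbf{21} (2008), 665--686.

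\bibitem{CKSTT2} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. \textbf{181} (2010), 39--113.

\bibitem{DY} M. Deng and K. Yang, \emph{On the growth of high Sobolev norms of the cubic nonlinear Schr\"odinger equation on $\R\times\T$}, arXiv:2302.00249.

\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$}, Duke Math. J. \textbf{165} (2016), 3435--3516.

\bibitem{HTT} S. Herr, D. Tataru and N. Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\T^3)$}, Duke Math. J. \textbf{159} (2011), 329--349.

\bibitem{OT} T. Ozawa and Y. Tsutsumi, \emph{Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations}, Differential Integral Equations \textbf{11} (1998), 201--222.

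\bibitem{PTV} F. Planchon, N. Tzvetkov and N. Visciglia, \emph{On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds}, Anal. PDE \textbf{10} (2017), 1123--1147.

\bibitem{So} V. Sohinger, \emph{Bounds on the growth of high Sobolev norms of solutions to nonlinear Schr\"odinger equations on $S^1$}, Differential Integral Equations \textbf{24} (2011), 653--718.

\bibitem{St} G. Staffilani, \emph{On the growth of high Sobolev norms of solutions for KdV and Schr\"odinger equations}, Duke Math. J. \textbf{86} (1997), 109--142.

\bibitem{Ta} H. Takaoka, \emph{On the growth of Sobolev norm for the cubic NLS on two dimensional product space}, J. Differential Equations \textbf{394} (2024), 296--319; arXiv:2306.13254.

\bibitem{TT} H. Takaoka and N. Tzvetkov, \emph{On 2D nonlinear Schr\"odinger equations with data on $\R\times\T$}, J. Funct. Anal. \textbf{182} (2001), 427--442.

\end{thebibliography}

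\end{document}
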